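\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\pt}{\mathrm{pt}}

\title{Helices and sharp Bogomolov--Gieseker type inequalities on the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

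\begin{document}

\begin{abstract}
To every helix on $\PP^4$ obtained from the line bundles by mutations we attach a piecewise linear Bogomolov--Gieseker type inequality, valid for all slope-semistable sheaves on every smooth quintic threefold. These inequalities are optimal at the slope of every bundle in such a helix, and on two explicit intervals of slopes for every pair of consecutive bundles. The intervals cover more than $28\%$ of all slopes. At the slope of each of these bundles the optimal bound has a square-root cusp, for which we find the best constant. In particular, the optimal bound fails to be locally linear at uncountably many points.
\end{abstract}

\maketitle

\section{Introduction}

Semistability forces an upper bound on the second Chern character of a sheaf. For a class $F$ of positive rank on a polarized smooth complex projective variety $(Y,H)$ of dimension $m\geq2$, put
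\[
\mu(F)\coloneqq\frac{H^{m-1}\ch_1(F)}{H^m\rk(F)},\qquad
\xi(F)\coloneqq\frac{H^{m-2}\ch_2(F)}{H^m\rk(F)},\qquad p(F)\coloneqq(\mu(F),\xi(F)).
\]

\begin{theorem}[Bogomolov--Gieseker inequality \cite{Bog,Gie}]\label{thm:BG}
Every torsion-free slope-semistable sheaf $F$ on $Y$ satisfies $\xi(F)\leq\frac12\mu(F)^2$.
\end{theorem}

From now on $X\subset\PP^4_{\mathbb C}$ is a smooth quintic threefold and $H$ is the hyperplane class. The best inequality of this kind on $X$ is given by the function
\[
\Phi(x)\coloneqq\sup\{\xi(F)\mid F\text{ torsion-free and slope-semistable on }X,\ \mu(F)=x\},\qquad x\in\mathbb Q.
\]
It is even and $\Phi(x)-\frac12x^2$ has period $1$, so it is determined by its values on $[0,\frac12]$. In connection with stability conditions of Gepner type, Toda \cite{Toda} conjectured that $\xi<-0.02639\ldots$ for stable sheaves of slope $-\frac12$. Building on the inequality of Li \cite{Li}, Xu proved the conjecture in the following form.

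\begin{theorem}[{\cite[Theorem 1.3]{Xu}}]\label{thm:Xu}
On $[0,\frac12]$ the function $\Phi$ is bounded above by the broken line through
\[
(0,0),\quad(\tfrac14,-\tfrac18),\quad(\tfrac5{13},-\tfrac3{52}),\quad(\tfrac6{13},-\tfrac9{130}),\quad(\tfrac12,-\tfrac1{20}).
\]
\end{theorem}

The bound $\Phi(x)\leq\frac x2-\min\{x,\frac18+\frac25x,\frac27\}$ on the same interval appears in \cite[Appendix E]{MSW}. Stability conditions of Gepner type have meanwhile been constructed \cite{ALT,OAI}. This paper concerns the exact value of $\Phi$.

Our results are stated in terms of mutations. Start from the sequence $(\OO(i))_{i\in\mathbb Z}$ on $\PP^4$. For consecutive members $A,B$, define $L_AB$ and $R_BA$ by
\begin{equation}\label{eq:mut}
0\to L_AB\to\Hom(A,B)\otimes A\to B\to0,\qquad 0\to A\to\Hom(A,B)^*\otimes B\to R_BA\to0 .
\end{equation}
A mutation replaces $(A,B)$ by $(L_AB,A)$ or by $(B,R_BA)$, and does the same to all twists of the pair by $\OO(5j)$. By a \emph{helix} we mean a sequence $\cA=(A_i)_{i\in\mathbb Z}$ obtained by finitely many mutations. We call its members \emph{exceptional bundles} (they are often called constructive), and two consecutive members an \emph{exceptional pair}. We use the same letters for their restrictions to $X$.

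For bundles $A,B$ on $X$ of ranks $r_A,r_B$, with $n\coloneqq\chi(A,B)$, put
\begin{equation}\label{eq:q}
\begin{aligned}
q^+(A,B)&\coloneqq(nr_A-r_B)\ch(B)-r_A\ch(A)-\pt,\\
q^-(A,B)&\coloneqq(nr_B-r_A)\ch(A)-r_B\ch(B)+\pt,
\end{aligned}
\end{equation}
where $\pt$ is the class of a point. Both classes have rank $\rho(A,B)\coloneqq nr_Ar_B-r_A^2-r_B^2$. Suppose $\rho(A,B)>0$, as is the case for every exceptional pair. Then $n\geq3$, and with $\lambda\coloneqq\frac12(n+\sqrt{n^2-4})$ we obtain two intervals of positive length
\[
J^+(A,B)\coloneqq\{\mu(s\ch B-\ch A)\mid n-\tfrac{r_B}{r_A}\leq s<\lambda\},\quad
J^-(A,B)\coloneqq\{\mu(s\ch A-\ch B)\mid n-\tfrac{r_A}{r_B}\leq s<\lambda\}.
\]

\begin{theorem}[See Section \ref{sec:helix}]\label{thm:main}
Let $X$ be any smooth quintic threefold.
\begin{enumerate}
\item For every helix $\cA=(A_i)$, the points
\[
\dots,\ p(A_i),\ p\big(q^+(A_{i-1},A_i)\big),\ p\big(q^-(A_{i+1},A_{i+2})\big),\ p(A_{i+1}),\ \dots
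\]
are the successive vertices of a piecewise linear function $f_\cA\colon\mathbb R\to\mathbb R$, and $\Phi\leq f_\cA$.
\item For every exceptional bundle $E$ we have $\Phi(\mu(E))=\xi(E)$. The reflexive slope-semistable sheaves attaining this value are exactly the bundles $E^{\oplus j}$.
\item For every exceptional pair $(A,B)$, the graph of $\Phi$ over the rational points of $J^+(A,B)\cup J^-(A,B)$ lies on the line through $p(A)$ and $p(B)$, and the supremum is attained there.
\end{enumerate}
\end{theorem}

The helix of line bundles and one of its mutations already replace the broken line of Theorem \ref{thm:Xu} by the one through
\[
(0,0),\quad(\tfrac2{13},-\tfrac2{13}),\quad(\tfrac5{23},-\tfrac7{46}),\quad(\tfrac14,-\tfrac18),\quad(\tfrac13,-\tfrac16),\quad(\tfrac12,-\tfrac1{12}).
\]
It lies strictly below the bounds of \cite{Li,Xu,MSW} on $[0,\frac12]$, except at $0$ and $\frac14$, where those are optimal. The table shows six of the intervals in (3), with $Q=T_{\PP^4}(-1)$. Their lengths add up to more than $0.143$, which is over $28\%$ of $[0,\frac12]$.
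\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{interval}&\text{slopes }x&\Phi(x)\\\hline
J^-(Q,\wedge^2Q)&[\frac2{17},\,0.1360\ldots)&\frac16x-\frac16\\
J^+(\OO(-2),\OO)&(0.1435\ldots,\,\frac2{13}]&-x\\
J^-(Q,\OO(1))&[\frac5{23},\,0.2305\ldots)&\frac56x-\frac13\\
J^+(\OO(-1),\OO)&(0.2637\ldots,\,\frac13]&-\frac12x\\
J^-(\wedge^2Q,\wedge^3Q)&[\frac{15}{34},\,0.4595\ldots)&\frac56x-\frac12\\
J^-(\wedge^2Q,\OO(1))&[\frac{11}{23},\,0.4914\ldots)&\frac76x-\frac23
\end{array}
\]

Close to an exceptional slope we find further intervals, coming from pairs which are not exceptional.

\begin{theorem}[See Section \ref{sec:cusp}]\label{thm:cusp}
Let $E$ be an exceptional bundle of rank $r$. For all $k\gg0$, and for all $k\geq1$ if $E=\OO$, the graph of $\Phi$ over the rational points of $J^+(\OO(-k),E)$ lies on the line through $p(\OO(-k))$ and $p(E)$. Moreover,
\begin{equation}\label{eq:cusp}
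\limsup_{t\to0^\pm}\frac{\Phi(\mu(E)+t)-\Phi(\mu(E))}{\sqrt{|t|}}=-\frac1r\sqrt{\frac3{10}} .
\end{equation}
Consequently there are uncountably many real numbers in no neighbourhood of which $\Phi$ is linear.
\end{theorem}

These theorems do not determine $\Phi$ at every slope; see Remark \ref{rem:open}.

Theorem \ref{thm:main} is proved by induction on mutations. The main step is Proposition \ref{prop:middle}: if $\Phi\leq f_\cA$ holds on the two intervals adjacent to $[\mu(A_i),\mu(A_{i+1})]$, then it holds on that interval too. For a minimal counterexample $F$, the left interval bounds $\ch_3(F)$ from above and the right one bounds it from below, and the two bounds are incompatible.

Several ingredients come from earlier work. The use of a minimal counterexample and of evaluation maps follows Li \cite{Li}; see also \cite{Bayer,Koseki}. To start the induction we restrict to quintic surfaces and plane quintics, as in \cite{Xu,MSW}, with Xu's form of Feyzbakhsh's restriction theorem \cite{Fey}. We carry out these arguments with sheaves instead of tilt-stable complexes, because we need them below the parabola $\xi=\frac12\mu^2$. The part played by exceptional bundles is modelled on the theorem of Dr\'ezet and Le Potier for $\PP^2$ \cite{DLP}. The sheaves attaining our bounds are analogues of the Steiner and Fibonacci bundles of \cite{Bra,Hui,CHS}.

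\section{Preliminary}

\subsection{Notation and conventions}
Let $Y$ be $X$ or a smooth hyperplane section $S\subset X$, and let $m=\dim Y$. To a sheaf or a real class on $Y$ we attach
\[
(r,c,d)\coloneqq\big(\ch_0,\ \tfrac15H^{m-1}\ch_1,\ \tfrac15H^{m-2}\ch_2\big),
\]
so that $p=(c/r,d/r)$. For sheaves this vector lies in $\frac1{10}\mathbb Z^3$. We write $v\equiv w$ if $v$ and $w$ have the same $(r,c,d)$. In formulas a sheaf stands for its Chern character, and in statements about the plane a class $v$ of positive rank stands for the point $p(v)$.

\emph{(Semi)stable} means torsion-free and slope-(semi)stable. The \emph{factors} of a torsion-free sheaf are the stable graded pieces of a refinement of its Harder--Narasimhan (HN) filtration, and its \emph{slopes} are the slopes of its factors. Passing to the reflexive hull preserves $r$ and $c$ and does not decrease $d$. The dual of a reflexive sheaf has invariants $(r,-c,d)$.

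If $\ell$ is the line $\xi=s\mu+s'$, we write $\ell(v)\coloneqq d-sc-s'r$. This is additive, and positive above $\ell$. For $b\in\mathbb R$ put $c_b\coloneqq c-br$, and $c_A\coloneqq c_{\mu(A)}$. If $F$ is semistable with $\mu(F)>b$, every subsheaf $I\subset F$ has $c_b(I)\leq c_b(F)$, and equality forces $I=F$ in codimension one.

We say that $\Phi$ is \emph{bounded by} $[v_1,\dots,v_k]$ if every stable sheaf with slope in $[\mu(v_1),\mu(v_k)]$ lies on or below the broken line through these points. A segment $[v,w]$ is \emph{free} if every stable sheaf with slope strictly between $\mu(v)$ and $\mu(w)$ lies strictly below it.

On $X$ the Euler form is skew-symmetric, $\chi(v,\pt)=r(v)$, and Serre duality gives
\begin{equation}\label{eq:serre}
\chi(F,G)\leq\hom(F,G)+\ext^1(G,F).
\end{equation}

\begin{definition}
A stable vector bundle $A$ on $Y$ is \emph{extremal} if it is the only stable reflexive sheaf with $\mu=\mu(A)$ and $\xi\geq\xi(A)$. In this case, a stable sheaf $F$ with $\mu(F)\neq\mu(A)$ is \emph{$A$-minimal} if the following holds: every stable sheaf $G$ with slope between $\mu(A)$ and $\mu(F)$, ends included, and with $|c_A(G)|\leq|c_A(F)|$ lies on or below the line through $A$ and $F$.
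\end{definition}

The bundles $\OO(i)$ are extremal. Indeed, by Theorem \ref{thm:BG} and \cite[Theorem 2]{Sim}, a stable reflexive sheaf with $\mu=0$ and $\xi\geq0$ is a flat bundle, and $Y$ is simply connected. All these notions are compatible with twisting and, for reflexive sheaves, with taking duals.

\subsection{Useful lemmas}

\begin{lemma}\label{lem:ext}
Let $A,B$ be extremal bundles on $X$.
\begin{enumerate}
\item Let $F$ be stable and reflexive. If $\mu(A)<\mu(F)$ and $0\to A^{\oplus j}\to G\to F\to0$ is given by $j$ linearly independent classes, then the slopes of $G$ lie in $(\mu(A),\mu(F)]$. If $\mu(F)<\mu(B)$ and $0\to F\to G\to B\to0$ does not split, then the slopes of $G$ lie in $[\mu(F),\mu(B))$.
\item Suppose $\Ext^1(A\oplus B,A\oplus B)=0$. A reflexive sheaf all of whose factors lie at $p(A)$ or $p(B)$ is a direct sum of copies of $A$ and $B$.
\end{enumerate}
\end{lemma}
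\begin{proof}
(1) Only the open ends need an argument. In the first case $\Hom(G,A)=0$. A stable quotient of $G$ of slope $\mu(A)$ receives a nonzero map from $A$, so its reflexive hull is $A$, a contradiction. In the second case a saturated stable subsheaf of slope $\mu(B)$ is reflexive and maps isomorphically to $B$, which splits the sequence.

(2) Each factor $N$ is contained in $A$ or $B$ with a quotient $T$ of finite length. Since $\Ext^2(T,A\oplus B)=0$, we get $\Ext^1(N,A\oplus B)=0$. The steps of the filtration are reflexive. Inductively, each step splits off its last factor, which is therefore reflexive and equal to $A$ or $B$.
\end{proof}

Fix extremal bundles $A,B$ on $Y$ with $\mu(A)<\mu(B)$. We write $w\succeq v$ if
\begin{equation}\label{eq:dom}
w\equiv tv+aA+bB+(0,0,e)\qquad\text{with }0<t\leq1\text{ and }a,b,e\geq0 .
\end{equation}

\begin{lemma}[\textbf{Reduction lemma}]\label{lem:red}
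Let $\cW$ be a set of classes of positive rank and slope in $(\mu(A),\mu(B))$, such that $w\succeq v\in\cW$ implies $w\in\cW$. Let $u\colon\cW\to\mathbb R$ satisfy $u(w)\leq tu(v)-e$ in the situation \eqref{eq:dom}. Assume that $\cW$ contains a stable sheaf, and that the values of $u$ on stable sheaves are positive and lie in a discrete subgroup of $\mathbb R$.

Then the minimum of $u$ over the stable sheaves in $\cW$ is attained by a reflexive sheaf $F$ which is $A$-minimal and $B$-minimal. If $Y=X$ and $\Ext^1(A\oplus B,A\oplus B)=0$, we can also arrange that $\Ext^1(F,A)=\Ext^1(B,F)=0$.
\end{lemma}
\begin{proof}
The reflexive hull of a minimizer is a minimizer; call it $F$. Let $\ell$ be the line through $A$ and $F$. Let $G$ be stable with $\mu(A)<\mu(G)\leq\mu(F)$ and $t\coloneqq c_A(G)/c_A(F)\leq1$. Then $G\equiv tF+aA+(0,0,\ell(G))$ with $a\geq0$. By the choice of $F$,
\begin{equation}\label{eq:strict}
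\ell(G)\leq0,\quad\text{and }\ell(G)<0\text{ if }t<1 .
\end{equation}
So $F$ is $A$-minimal, and in the same way it is $B$-minimal.

For the last claim, choose a reflexive minimizer with $\ext^1(F,A)+\ext^1(B,F)$ least. Suppose $0\to A\to G\to F\to0$ does not split. If $G$ is not stable, Lemma \ref{lem:ext} shows that all its factors have $0<t<1$, and \eqref{eq:strict} contradicts $\ell(G)=0$. So $G$ is stable, and it is again a reflexive minimizer. But $\ext^1(G,A)=\ext^1(F,A)-1$ and $\ext^1(B,G)\leq\ext^1(B,F)$, a contradiction. Extensions of $B$ by $F$ are excluded in the same way.
\end{proof}

\begin{remark}\label{rem:red}
Suppose $[A,B]$ is free, and let $f$ be a convex function whose graph joins $A$ to $B$. The lemma applies to the set $\cW$ of classes strictly above this graph, with $u=-\ell$ for the line $\ell$ through $A$ and $B$.
\end{remark}

\begin{lemma}[\textbf{Evaluation lemma}]\label{lem:ev}
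Let $F$ be a stable $A$-minimal sheaf on $X$ with $\mu(F)>\mu(A)$. Let $\ell$ be the line through $A$ and $F$, and let $h=\hom(A,F)$.
\begin{enumerate}
\item Suppose $hr_A>r(F)$. Let $K$ be a saturated stable subsheaf of maximal slope in the kernel $N$ of the evaluation map $A^{\oplus h}\to F$. Then
\[
\ell(K)\geq0,\qquad|c_A(K)|\leq c_A(F),\qquad0<\mu(A)-\mu(K)\leq\frac{c_A(F)}{hr_A-r(F)} .
\]
\item If $F\equiv xA-z$, where $r(z)>0$ and $[z,A]$ is free, then $h\leq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\mu(K)=\mu(A)$, then $K\cong A$, contradicting the injectivity of $\Hom(A,A^{\oplus h})\to\Hom(A,F)$. So all slopes of $N$ are less than $\mu(A)$. Let $I\subset F$ be the image. Then $|c_A(K)|\leq|c_A(N)|=c_A(I)\leq c_A(F)$ and $r(N)\geq hr_A-r(F)$, which gives the last two assertions.

The sheaf $G=A^{\oplus h}/K$ is an extension of $I$ by $N/K$. Hence it is torsion-free with slopes in $[\mu(A),\mu(F)]$, and $c_A(G)\leq c_A(F)$. Minimality, applied to its factors, gives $\ell(G)\leq0$. So $\ell(K)\geq0$.

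(2) We may assume $hr_A>r(F)$. The segment $[z,A]$ lies on $\ell$, so $\mu(K)\leq\mu(z)$. Now compare (1) with $\mu(A)-\mu(z)=c_A(F)/(xr_A-r(F))$.
\end{proof}

We next construct sheaves. A map $\varphi\colon A\otimes\mathbb C^a\to B\otimes\mathbb C^b$ is a representation of the Kronecker quiver with $n=\hom(A,B)$ arrows. It is called semistable if $\varphi(A\otimes U)\subset B\otimes U'$ implies $a\dim U'\geq b\dim U$, and stable if equality holds only for $(U,U')=(0,0)$ and $(\mathbb C^a,\mathbb C^b)$. The coevaluation map $A\to B^{\oplus n}$ is stable. For $n\geq3$, semistable maps exist whenever $\lambda^{-1}<b/a<\lambda$ \cite{Kac,King}.

\begin{lemma}\label{lem:kron}
Let $A,B$ be extremal bundles on $X$ with $\mu(A)<\mu(B)$, $\Ext^{>0}(A,B)=0$, $\Ext^1(A\oplus B,A\oplus B)=0$ and $\rho(A,B)>0$. Assume that $[A,B]$ is free and that $\Phi$ is bounded by $[B,q^+(A,B)]$. If $\varphi$ is (semi)stable, $a>0$ and $b/a\geq n-r_B/r_A$, then $\varphi$ is injective with (semi)stable cokernel. In particular, at the rational points of $J^+(A,B)$ the value of $\Phi$ is attained and is given by the line $\ell$ through $A$ and $B$.
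\end{lemma}
\begin{proof}
The class $v=bB-aA$ has positive rank and $\mu(B)<\mu(v)\leq\mu(q^+(A,B))$. Let $C=\operatorname{coker}\varphi$, and let $C'\neq0$ be a semistable quotient of $C$ with $\mu(C')\leq\mu(v)$. Let $N$ be the step of the HN filtration of $\ker(B^{\oplus b}\to C')$ formed by the slopes $\geq\mu(A)$. It is reflexive, it contains the image of $\varphi$, and its slopes lie in $[\mu(A),\mu(B)]$. The quotient $C''=B^{\oplus b}/N$ is torsion-free with slopes in $[\mu(B),\mu(C')]$.

All factors of $N$ and $C''$ lie on or below $\ell$. As $\ell(B)=0$, they lie on $\ell$. Lemma \ref{lem:ext} gives $N\cong A^{\oplus j}\oplus B^{\oplus i}$, with $i<b$. The kernel $U$ of the induced map $\mathbb C^a\to\mathbb C^j$ satisfies $\varphi(A\otimes U)\subset B^{\oplus i}$. Hence $ai\geq b(a-j)$, that is, $a(b-i)\leq bj$. Since $C''\equiv(b-i)B-jA$, this says $\mu(C'')\geq\mu(v)$. It follows that $C'=C''$ and $p(C')=p(v)$. If $\varphi$ is stable, then moreover $i=0$ and $j=a$, so $r(C')=r(v)$.

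Let $\bar C$ be $C$ modulo torsion. Then $r(\bar C)\geq r(v)$ and $c_B(\bar C)\leq c_B(v)$. So $\mu(\bar C)\leq\mu(v)$, strictly if $\ker\varphi\neq0$. Taking for $C'$ the last HN quotient of $\bar C$, we see that $\varphi$ is injective and that $\bar C$ is semistable with $\bar C\equiv v$. The torsion of $C$ then has finite length, and it vanishes because $C$ has homological dimension at most one. If $\varphi$ is stable, $C$ has no semistable quotient of the same slope and smaller rank, so it is stable.

Finally, $\rho(A,B)>0$ means $\lambda^{-1}<r_B/r_A<\lambda$. Hence $[n-r_B/r_A,\lambda)\subset(\lambda^{-1},\lambda)$, which gives the last statement.
\end{proof}

\subsection{Helices}
We use the following facts from \cite{Bon,BP,Pos}. Let $(A_i)$ be a helix on $\PP^4$. Its members are vector bundles and the sequences \eqref{eq:mut} are exact. Any five consecutive members form a full exceptional collection. We have $A_{i+5}=A_i(5)$, and the left mutation of $A_{i+5}$ through the preceding four members is $A_i$. Finally, $\Ext^{>0}(A_i,A_j)=0$ for all $i\leq j$.

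Note that $(A_{-i}^\vee)$ is again a helix, and that $A_i,A_j$ become consecutive after mutations if $0<j-i<5$. For an exceptional pair $(A,B)$, the restriction sequence and Serre duality give
\[
\Hom_X(A,B)=\Hom_{\PP^4}(A,B),\qquad\Ext_X^{>0}(A,B)=0,\qquad\Ext^1_X(A\oplus B,A\oplus B)=0 .
\]

\begin{lemma}\label{lem:rho}
Every exceptional pair has $\rho(A,B)>0$.
\end{lemma}
\begin{proof}
Mutating $(E_0,E_1)=(A,B)$ repeatedly in both directions gives bundles $E_k$, $k\in\mathbb Z$, with $[E_{k+1}]=n[E_k]-[E_{k-1}]$ in $K(\PP^4)$. Their ranks are positive, so $n\geq2$.

Suppose $n=2$, so that $[E_k]=[A]+kw$ with $w=[B]-[A]$. Every pair $(E_k,E_{k+1})$ is followed in its helix by the same bundle $C$. Hence $\chi_{\PP^4}(E_k,C(5j))\geq0$ for all $k$ and all $j\geq0$. Thus $\chi_{\PP^4}(w,C(5j))=0$ for all $j\geq0$, and $\ch(w)=0$. This contradicts $\chi_{\PP^4}(B,A)\neq\chi_{\PP^4}(A,A)$.

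So $n\geq3$. Positivity of all the ranks gives $\lambda^{-1}\leq r_B/r_A\leq\lambda$, and both inequalities are strict because $\lambda$ is irrational.
\end{proof}

\section{Clifford-type bounds and the helix of line bundles}\label{sec:base}

In this section we prove $\Phi\leq f_\cA$ for $\cA=(\OO(i))$. We take $A=\OO$ and $B=\OO(1)$ in \eqref{eq:dom}, and use the coordinates
\[
\delta\coloneqq\tfrac12c-d,\qquad\alpha\coloneqq c-\delta,\qquad\beta\coloneqq r-c-\delta,\qquad\text{so that}\quad r=\alpha+\beta+2\delta .
\]
The bundles $\OO(1)$ and $\OO$ have $(\alpha,\beta,\delta)=(1,0,0)$ and $(0,1,0)$. Increasing $d$ by $e$ adds $(e,e,-e)$. The duality $F\mapsto F^\vee(1)$ exchanges $\alpha$ and $\beta$. By Theorem \ref{thm:BG}, stable sheaves with slope in $(0,1)$ have $\delta>0$.

\subsection{Restriction and the bound on plane quintics}
On a plane quintic we put $\mu=\deg/(5\rk)$. The next lemma is the form of \cite[Lemma 4.1]{Xu} that we need.

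\begin{lemma}\label{lem:res}
Let $F$ be a stable reflexive sheaf on $Y$ with $0<\mu(F)<1$ which is $\OO$-minimal and $\OO(1)$-minimal. For a general hyperplane section $Z\subset Y$, the slopes of $F|_Z$ lie between $x_1=\alpha/(\alpha+\delta)$ and $x_2=\delta/(\beta+\delta)$.

Suppose in addition that $\alpha,\beta>0$. If $\psi$ is concave on $(0,1)$ and $\psi(1-x)=\psi(x)$, the ranks $r_i$ and slopes $\mu_i$ of the factors of $F|_Z$ satisfy
\begin{equation}\label{eq:jensen}
\sum r_i\psi(\mu_i)\geq(\alpha+\delta)\,\psi\Big(\frac\alpha{\alpha+\delta}\Big)+(\beta+\delta)\,\psi\Big(\frac\beta{\beta+\delta}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Take a torsion-free quotient of $F|_Z$ of rank $s$ and slope $x$, and let $F'\subset F$ be the kernel of the map to it. Then $F'$ has invariants $(r,c-s,d-s(x-\frac12))$. Since $F(-1)\subset F'\subset F$, its slopes lie in $[\mu(F)-1,\mu(F)]$. Let $F_+\subset F'$ be the HN step formed by the positive slopes, and $F_-=F'/F_+$. Applying $\OO$-minimality to the factors of $F_+$ and $\OO(1)$-minimality to those of $F_-(1)$, we get
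\[
d(F_+)\leq(x_1-\tfrac12)c(F_+),\qquad d(F_-)\leq(x_2-\tfrac12)c(F_-).
\]
As $d=(x_1-\frac12)c$, it follows that $sx\geq(c-c(F_+))x_1-c(F_-)x_2$. The two weights are nonnegative and add up to $s$, so $x\geq\min\{x_1,x_2\}$. The upper bound follows by applying this to $F^\vee(1)$.

The masses $\alpha+\delta$ at $x_1$ and $\beta+\delta$ at $x_2$ have the same total and the same mean as the masses $r_i$ at $\mu_i$. Concavity gives \eqref{eq:jensen}.
\end{proof}

Let $E$ be a semistable bundle of slope $x$ on a smooth plane quintic. By \cite{BGN,Mer,Re}, in the form stated in \cite[Propositions 2.5 and 2.9]{LN},
\[
\frac{h^0(E)}{\rk E}\leq\frac{5+5x}6\quad(0<x<\tfrac25),\qquad\qquad\frac{h^0(E)}{\rk E}\leq\frac{1+5x}2\quad(\tfrac15\leq x\leq\tfrac95).
\]
For $x\leq0$ we have $h^0(E)\leq\rk E$, and $h^0(E^\vee(1))=h^0(E(1))-\deg E\leq(3-5x)\rk E$. Therefore $\phi(E)\coloneqq(h^0(E)+h^0(E^\vee(1)))/\rk E$ satisfies
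\begin{align}
5-\phi(E)&\geq\tfrac16\min\{7+10x,\ 9,\ 17-10x\}&&\text{if }0<x<1,\label{eq:cl1}\\
\phi(E)+5x&\leq\max\{4,\ \tfrac16(23+20x)\}&&\text{if }x<\tfrac25.\label{eq:cl2}
\end{align}

\subsection{Inequality on quintic surfaces}

\begin{proposition}\label{prop:surface}
A stable sheaf on $S$ of slope $x\in(0,1)$ satisfies
$100\,\delta\geq r\min\{14+46x,\ 29,\ 60-46x\}$.
\end{proposition}
\begin{proof}
Suppose not. The minimum is a concave positive function on $[0,1]$, so Lemma \ref{lem:red} applies to the violating classes, with $u=\delta$. We obtain a violating bundle $F$ as in Lemma \ref{lem:res}, and by duality we may assume $\alpha\leq\beta$. Let $E_i$ be the factors of its restriction to a general plane section. Since $H^0(F(-1))=H^0(F^\vee)=0$, Riemann--Roch gives
\begin{equation}\label{eq:RR}
5r-5\delta=\chi(F)\leq h^0(F)+h^0(F^\vee(1))\leq\sum r_i\phi(E_i).
\end{equation}
All our inequalities are homogeneous, so we normalize $\delta=1$. The violation implies
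\[
30\alpha+7\beta>13,\qquad\alpha+\beta>\tfrac{42}{29}.
\]

Suppose $\alpha>0$. Then \eqref{eq:jensen}, \eqref{eq:cl1} and \eqref{eq:RR} give $g(\alpha)+g(\beta)\leq30$, where $g(t)=\min\{17t+7,9t+9,7t+17\}$. This forces $\beta<4$. As $\beta>\frac14$, we have $g(\beta)=9\beta+9$. So either $\alpha+\beta\leq\frac43$ or $17\alpha+9\beta\leq14$. The first is false. So is the second, because
\[
23(17\alpha+9\beta)=8(30\alpha+7\beta)+151(\alpha+\beta)>104+151\cdot\tfrac{42}{29}>322 .
\]

Suppose $\alpha\leq0$. Then $\alpha>-1$ and $\beta>\frac{13}7$, so $\mu(E_i)\leq x_2=1/(\beta+1)<\frac7{20}$. Adding $5c$ to \eqref{eq:RR} and using \eqref{eq:cl2}, we find that either $r+5\alpha\leq0$ or $7r+30\alpha\leq20rx_2$. But $7(r+5\alpha)=42\alpha+7\beta+14>12\alpha+27>0$, and
\[
7r+30\alpha=37\alpha+7\beta+14>27+7\alpha>20+20(\alpha+1)x_2=20rx_2.\qedhere
\]
\end{proof}

\subsection{Inequality on quintic threefolds}

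\begin{lemma}\label{lem:rough}
Let $F$ be a stable sheaf on $X$ with $0<\mu(F)<1$.
\begin{enumerate}
\item If $\alpha,\beta>0$, then $\delta>\min\{\alpha+\frac12\beta,\ \beta+\frac12\alpha,\ \frac23(\alpha+\beta)\}$.
\item If $\beta\geq0$, then $\alpha\leq2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise Lemma \ref{lem:red}, with $u=\delta$, gives a violating sheaf as in Lemma \ref{lem:res}. Restriction to $S$ preserves $(r,c,d)$. Normalize $\delta=1$. Proposition \ref{prop:surface} and \eqref{eq:jensen} give
\[
g(\alpha)+g(\beta)\leq100,\qquad g(t)=\min\{60t+14,\ 29t+29,\ 14t+60\}.
\]
The point $(\alpha,\beta)$ lies in the part of the positive quadrant where $2\alpha+\beta\geq2$, $\alpha+2\beta\geq2$ and $\alpha+\beta\geq\frac32$. As $g$ is concave and increasing, $g(\alpha)+g(\beta)$ is smallest at one of the vertices $(0,2)$, $(\frac12,1)$, $(1,\frac12)$, $(2,0)$. Its values there are $101$ and $101.5$, a contradiction.

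(2) By \cite[Theorem 1.1]{Li} we have $\delta\geq\min\{c,\frac14r,r-c\}$, and equality can hold only if $\mu(F)\in\frac14\mathbb Z$. If $\beta\geq0$ and $\alpha>2\delta$, then $\delta<c$, $\delta<\frac14r$ and $\delta\leq r-c$. So equality holds and $r-c=\delta<\frac14r$. Then $\frac34<\mu(F)<1$, which is excluded.
\end{proof}

\begin{proposition}\label{prop:base}
The function $\Phi$ is bounded by $[\OO,(\frac13,-\frac16),(\frac23,0),\OO(1)]$. Equivalently, $\Phi\leq f_\cA$ for $\cA=(\OO(i))$.
\end{proposition}
\begin{proof}
The classes with slope in $(0,1)$ above this broken line form the set $\cW=\{\alpha,\beta>0,\ \alpha+\beta>\delta\}$. Suppose that it contains a stable sheaf. The function $u=\delta-\min\{\alpha,\beta\}$ is positive on such sheaves by Lemma \ref{lem:rough}(1). Let $F$ be given by Lemma \ref{lem:red}, with $\Ext^1(F,\OO)=\Ext^1(\OO(1),F)=0$. Define $\alpha^*$ and $\beta^*$ by
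\[
h^0(F)=r+2\alpha+\delta+\beta^*,\qquad h^0(F^\vee(1))=r+2\beta+\delta+\alpha^* .
\]
We have $\chi(\OO,F)+\chi(F,\OO(1))=\chi(F|_S)=5r-5\delta$. So \eqref{eq:serre} gives
\begin{equation}\label{eq:star}
\alpha+\beta-\delta\leq\alpha^*+\beta^* .
\end{equation}
The class with $(r,c,d)$ equal to $(h^0(F)-r,c,-d)$ has coordinates $(\delta,\beta^*,\alpha)$. If $\beta^*\geq0$, Lemma \ref{lem:ev}(1) gives a stable sheaf $K^\vee\succeq(\delta,\beta^*,\alpha)$. A violation of either part of Lemma \ref{lem:rough} would pass from this class to $K^\vee$. Hence:
\begin{itemize}
\item[(a)] if $\alpha\leq\delta$ and $\beta^*>0$, then $\beta^*<\alpha-\frac12\delta$;
\item[(b)] if $2\alpha<\delta$, then $\beta^*<0$.
\end{itemize}
Applying this to $F^\vee(1)$ gives the same statements with the roles of $\alpha$ and $\beta$ exchanged. So we may assume $\alpha\leq\beta$.

Suppose $2\alpha\geq\delta$. Lemma \ref{lem:rough}(1) gives $\beta<\delta$, and $F\in\cW$ gives $2\beta>\delta$. By (a) we get $\beta^*\leq\alpha-\frac12\delta$ and $\alpha^*<\beta-\frac12\delta$. This contradicts \eqref{eq:star}.

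Suppose $2\alpha<\delta$. By (b) and \eqref{eq:star} we have $\alpha^*>\alpha+\beta-\delta>0$. So $v=(\delta,\alpha^*,\beta)$ lies in $\cW$, and there is a stable sheaf $G\succeq v$. Lemma \ref{lem:rough}(1) gives $\alpha+\beta<2\delta$. Therefore
\[
u(v)=\max\{\beta-\delta,\ \beta-\alpha^*\}<\delta-\alpha=u(F),
\]
and $u(G)<u(F)$, contrary to the choice of $F$.
\end{proof}

\section{Sharp Bogomolov--Gieseker type inequalities from helices}\label{sec:helix}

\subsection{The polygon of a helix}
Let $V=H^{\mathrm{even}}(X,\mathbb R)\cong\mathbb R^4$. For a bundle $A$, define operators on $V$ by
\[
L_Av=\chi(A,v)A-v,\qquad R_Av=\chi(v,A)A-v .
\]
They are inverse to each other, preserve $\chi$, have determinant $1$, and agree with \eqref{eq:mut} on exceptional pairs. From \eqref{eq:q} one checks directly that
\begin{equation}\label{eq:qinv}
q^+(A,B)=R_B(r_AA+\pt),\qquad q^-(A,B)=L_AL_B(\pt),\qquad q^\pm(B,R_BA)=q^\pm(A,B).
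\end{equation}
Fix a helix $\cA$. Write $L_i=L_{A_i}$ and $r_i=\rk A_i$, and put
\[
P^i_k\coloneqq L_{i+1}L_{i+2}\cdots L_{i+5-k}(\pt)\qquad(0\leq k\leq5).
\]
Thus $P_5^i=\pt$ and $L_iP^i_k=P^{i-1}_{k-1}$.

\begin{lemma}\label{lem:P}
We have $P^i_0=-\pt$ and
\[
P^i_1=r_iA_i+\pt,\quad P^i_2=q^+(A_{i-1},A_i),\quad P^i_3=q^-(A_{i+1},A_{i+2}),\quad P^i_4=r_{i+1}A_{i+1}-\pt .
\]
Moreover, $P_1^i+P_2^i=r_{i-1}R_{A_i}A_{i-1}$ and $P^i_2+P^i_3=r_{i+3}L_{i+1}L_{i+2}A_{i+3}$.
\end{lemma}
\begin{proof}
Let $\tau$ be the twist by $\OO(5)$ and $\sigma_i=-L_{i+1}\cdots L_{i+5}\tau$. Then $\sigma_i$ preserves $\chi$ and fixes $A_i$, so it commutes with $L_i$. Since $L_{i+6}\tau=\tau L_{i+1}$, we have $L_{i+1}\sigma_{i+1}=\sigma_iL_{i+1}$. Hence all the $\sigma_i$ are equal. They fix every $A_j$, and these span $V$, so $\sigma_i$ is the identity. This gives $P_0^i=-\pt$. The rest follows from $P^i_k=R_{A_i}P^{i-1}_{k-1}$, from $L_j(\pt)+\pt=r_jA_j$, and from \eqref{eq:qinv}.
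\end{proof}

By Lemma \ref{lem:rho}, the classes $P_1^i,\dots,P_4^i$ have positive rank. Call $\cA$ \emph{convex} if the slopes $\mu(A_i)$ increase strictly and the points $p(A_i)$ form a strictly convex chain. In this case put $I_i=[\mu(A_i),\mu(A_{i+1})]$.

\begin{lemma}\label{lem:convex}
If $\cA$ is convex, then $P^i_1,\dots,P^i_4$ have strictly increasing slopes and form a strictly convex chain from $A_i$ to $A_{i+1}$. Up to a scalar, the only linear relation among $P_1^i,\dots,P_5^i$ is
\begin{equation}\label{eq:rel}
D_1P^i_1-D_2P^i_2+D_3P^i_3-D_4P^i_4+D_5\,\pt=0,\qquad\text{where all }D_k>0 .
\end{equation}
\end{lemma}
\begin{proof}
Normalize the determinant on $V$ so that $\det(v_1,v_2,v_3,\pt)$ is the determinant of the three vectors $(r,c,d)$. Let $D^i_k$ be the determinant of $P_1^i,\dots,P_5^i$ with $P^i_k$ omitted. Applying $L_i$ and using $P_0^{i-1}=-P_5^{i-1}$, we get $D^i_1=D^{i-1}_5$ and $D^i_k=D^{i-1}_{k-1}$ for $k\geq2$. By convexity,
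\[
D^i_3=r_{i-1}r_ir_{i+1}\det(A_{i-1},A_i,A_{i+1},\pt)>0 .
\]
So all $D^i_k$ are positive, and Cramer's rule gives \eqref{eq:rel}.

The point $P_2^i$ lies on the line $A_{i-1}A_i$ to the right of $A_i$, and $P^i_3$ lies on the line $A_{i+1}A_{i+2}$ to the left of $A_{i+1}$. These lines cross over the interior of $I_i$. The inequality $D_1^i>0$ says that $P_2^i$ is above the second line, hence to the left of the crossing. Likewise $D_4^i>0$ says that $P_3^i$ is to the right of it.
\end{proof}

So for a convex helix the function $f_\cA$ is defined, and it is convex on each $I_i$. In the next two statements we fix $i$ and write $P_k=P_k^i$.

\begin{lemma}\label{lem:side}
Let $\cA$ be a convex helix of extremal bundles. Let $F$ be stable and reflexive, with slope in the interior of $I_i$.
\begin{enumerate}
\item Assume that $\Phi\leq f_\cA$ on $I_{i-1}$, that $F$ is $A_i$-minimal and that $\Ext^1(F,A_i)=0$. Suppose $\ch F=y+aP_1+t\,\pt$, where $y$ is a nonnegative combination of $P_2,P_3$ or of $P_3,P_4$, and is not a multiple of $P_4$. Then $t\leq0$.
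\item Assume that $\Phi\leq f_\cA$ on $I_{i+1}$, that $F$ is $A_{i+1}$-minimal and that $\Ext^1(A_{i+1},F)=0$. Suppose $\ch F=y+bP_4+t\,\pt$, where $y$ is a nonnegative combination of $P_1,P_2$ or of $P_2,P_3$, and is not a multiple of $P_1$. Then $t\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The class $z=L_iy$ lies on the graph of $f_\cA$ over $I_{i-1}$, and not on its last edge. So $[z,A_i]$ is free. We have $F\equiv xA_i-z$ with $x=\chi(A_i,y)+ar_i$. By \eqref{eq:serre} and Lemma \ref{lem:ev}(2),
\[
x+tr_i=\chi(A_i,F)\leq\hom(A_i,F)\leq x .
\]

(2) The class $z=R_{A_{i+1}}y$ lies on the graph over $I_{i+1}$, and not on its first edge. So $[A_{i+1},z]$ is free. We have $F\equiv xA_{i+1}-z$ with $x=\chi(y,A_{i+1})+br_{i+1}$. Lemma \ref{lem:ev}(2), applied to the duals, gives
\[
x-tr_{i+1}=\chi(F,A_{i+1})\leq\hom(F,A_{i+1})\leq x.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:middle}
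Let $\cA$ be a convex helix of extremal bundles. If $[A_i,A_{i+1}]$ is free and $\Phi\leq f_\cA$ on $I_{i-1}\cup I_{i+1}$, then $\Phi\leq f_\cA$ on $I_i$.
\end{proposition}
\begin{proof}
Otherwise Remark \ref{rem:red} gives a sheaf $F$ in the interior of the quadrilateral $P_1P_2P_3P_4$ which satisfies the assumptions of both parts of Lemma \ref{lem:side}. Follow the rays from $P_1$ and from $P_4$ through $F$ until they leave the quadrilateral. We obtain
\[
\ch F=y+aP_1+t\,\pt=y'+bP_4+t'\,\pt,\qquad a,b>0,
\]
with $y=\sum y_kP_k$ as in (1) and $y'=\sum y'_kP_k$ as in (2). Hence $t\leq0\leq t'$. The relation
\[
y'+bP_4-y-aP_1+(t'-t)\,\pt=0
\]
is therefore $\kappa$ times \eqref{eq:rel} for some $\kappa\geq0$. The coefficient of $P_4$ gives $y_4=b+\kappa D_4>0$, so $y_2=0$. The coefficient of $P_1$ gives $y'_1=a+\kappa D_1>0$, so $y'_3=0$. The coefficient of $P_2$ now gives $y_2'=-\kappa D_2\leq0$. Thus $y'$ is a multiple of $P_1$, a contradiction.
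\end{proof}

\subsection{Mutations}
Call a helix \emph{good} if it is convex, its members are extremal, and $\Phi\leq f_\cA$. All segments $[A_i,A_{i+1}]$ of a good helix are free. The helix of line bundles is good by Proposition \ref{prop:base}.

\begin{lemma}\label{lem:R}
Let $\cA$ be good and $R=R_{A_1}A_0$. Then $R$ is extremal and $[A_1,R]$ is free.
\end{lemma}
\begin{proof}
Put $A=A_1$, $n=\chi(A_0,A)$ and $P_k=P_k^1$, and let $\ell$ be the line through $A_0$ and $A$. The bundle $R$ is stable by Lemma \ref{lem:kron}, and it lies inside the edge $P_1P_2\subset\ell$ by Lemma \ref{lem:P}. It suffices to show that $R$ is the only stable reflexive sheaf on $\ell$ with slope in $(\mu(A),\mu(R)]$. Suppose there is another one, $F$. Choose it with $c_A(F)$ least, and then with $\ext^1(F,A)$ least. Since $F$ lies on the graph of $f_\cA$, it is $A$-minimal and $A_2$-minimal.

We claim that $\Ext^1(F,A)=0$. Let $G$ be a nonsplit extension. Its factors lie on $\ell$, and by Lemma \ref{lem:ext} they have slope greater than $\mu(A)$. Also $\mu(G)<\mu(R)$. If $G$ is stable, it contradicts the choice of $\ext^1(F,A)$. If not, the reflexive hull of its last factor contradicts the choice of $c_A(F)$.

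Next, $\Ext^1(A_2,F)=0$. Indeed, a nonsplit extension lies on the segment $[F,A_2]$. By Lemma \ref{lem:ext} its factors lie on or below this segment, and one of them has slope in $(\mu(F),\mu(A_2))$ and so lies strictly below it. This is impossible.

Write $\ch F=aP_1+a'P_2+t\,\pt$. Here $a\geq a'>0$ because $\mu(A)<\mu(F)\leq\mu(R)$, and $t\geq0$ by Lemma \ref{lem:side}(2). We have
\[
F\equiv xA-jA_0,\qquad j=a'r_0,\qquad x=ar_1+a'(nr_0-r_1)\geq jn,
\]
and $h\coloneqq\hom(A,F)\geq\chi(A,F)=x+tr_1\geq x$. Let $N$ and $I$ be the kernel and the image of $A^{\oplus h}\to F$. Since $[A_0,A]$ is free, Lemma \ref{lem:ev}(1) shows that the slopes of $N$ are at most $\mu(A_0)$. On the other hand,
\[
r(N)\geq hr_1-r(F)\geq jr_0,\qquad|c_A(N)|=c_A(I)\leq c_A(F)=jr_0(\mu(A)-\mu(A_0)).
\]
So equality holds throughout. Thus $h=x$, the sheaf $N$ is semistable of slope $\mu(A_0)$ and rank $jr_0$, and $I=F$ in codimension one. Then $\ell(N)=-\ell(I)\geq0$, and Lemma \ref{lem:ext}(2) gives $N\cong A_0^{\oplus j}$.

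As $\Hom(I,A)=0$, the map $\Hom(A^{\oplus x},A)\to\Hom(N,A)=\mathbb C^{jn}$ is injective. Since $x\geq jn$, it is bijective. Hence $I\cong R^{\oplus j}$, and $F=I^{\vee\vee}\cong R$ by stability, a contradiction.
\end{proof}

\begin{proposition}\label{prop:good}
Every mutation of a good helix is good.
\end{proposition}
\begin{proof}
The dual of a good helix is good, and duality exchanges left and right mutations. So it suffices to treat the helix
\[
\cB=(\dots,A_{-2},A_{-1},A_1,R,A_2,A_3,A_4,A_6,\dots),\qquad R=R_{A_1}A_0 .
\]
Its members are extremal by Lemma \ref{lem:R}. The point $R$ lies inside the first edge of $f_\cA$ over $I_1$. By Lemma \ref{lem:convex}, the gradient of $[R,A_2]$ is strictly between those of $[A_0,A_1]$ and $[A_2,A_3]$. Hence $\cB$ is convex. By periodicity it remains to prove $\Phi\leq f_\cB$ on five consecutive intervals.

\emph{Between $A_{-1}$ and $A_1$.} By \eqref{eq:qinv} the inner vertices of $f_\cB$ are $P^{-1}_2$ and $P_3^{-1}$. So the graph of $f_\cB$ consists of the graph of $f_\cA$ over $I_{-1}$ and the segment $[A_0,A_1]$, and the bound holds.

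\emph{Between $R$ and $A_2$.} Here $f_\cB=f_\cA$, again by \eqref{eq:qinv}.

\emph{Between $A_1$ and $R$.} The segment $[A_1,R]$ is free by Lemma \ref{lem:R}, so Proposition \ref{prop:middle} applies.

The dual of these three steps applies to the left mutation $\mathcal C$ of $\cA$ which replaces $(A_{-1},A_0)$ by $(L,A_{-1})$, where $L=L_{A_{-1}}A_0$. It gives $\Phi\leq f_{\mathcal C}$ between $L$ and $A_{-1}$. One of the vertices there is $q\coloneqq q^-(A_{-1},A_1)$, so by convexity
\begin{equation}\label{eq:Lq}
\Phi\text{ is bounded by }[L,q,A_{-1}].
\end{equation}

\emph{Between $A_{-2}$ and $A_{-1}$.} The graph of $f_\cB$ is $[A_{-2},P_2^{-2},q,A_{-1}]$. By Lemma \ref{lem:P} for $\cB$, its middle edge passes through $L_{A_{-1}}L_{A_1}R=L$. The points $A_{-2}$, $P_2^{-2}$ and $L$ lie on the graph of $f_\cA$ over $I_{-2}$, so $\Phi$ is bounded by $[A_{-2},P_2^{-2},L]$. Together with \eqref{eq:Lq}, this is the required bound.

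\emph{Between $A_2$ and $A_3$.} The interval on the left has been treated. The one on the right is the twist by $\OO(5)$ of the interval between $A_{-2}$ and $A_{-1}$. So Proposition \ref{prop:middle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:base} and \ref{prop:good}, every helix is good. With Lemma \ref{lem:convex} this gives (1). Part (2) follows from extremality and Lemma \ref{lem:ext}(2). Part (3) follows from Lemma \ref{lem:kron} for $J^+$, and by duality for $J^-$.
\end{proof}

\section{The optimal bound near an exceptional slope}\label{sec:cusp}

The following lemma moves a bound from one member of an exceptional pair to the next. It has the same structure as Proposition \ref{prop:middle}, but the lower bound for $\ch_3$ now comes from a universal extension.

\begin{lemma}\label{lem:move}
Let $(A,B)$ be an exceptional pair, $R=R_BA$ and $q^-=q^-(A,B)$. Let $M$ be a line bundle strictly above the line $AB$, with $\mu(M)<\mu(q^-)$. Assume that $q=q^+(M,A)$ and $q'=q^+(M,B)$ have positive rank, with $\mu(q)<\mu(B)$ and $\mu(q')<\mu(R)$. If $\Phi$ is bounded by $[M,q^-,A]$ and by $[A,q,B]$, then it is bounded by $[B,q',R]$.
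\end{lemma}
\begin{proof}
The points $q^-,A,B,R$ are collinear, and $q,q'$ lie below their line. Suppose the conclusion fails. By Remark \ref{rem:red} there is a $B$-minimal stable reflexive sheaf $F$ inside the triangle $Bq'R$ with $\Ext^1(F,B)=\Ext^1(R,F)=0$. By \eqref{eq:qinv} we have $R_B(M+\pt)=q'$ and $R_Bq^-=L_R(\pt)\equiv r_RR$. So we can write
\[
\ch F=eB+R_Bz+t\,\pt=xB-z+t\,\pt,\qquad z=a(M+\pt)+a'q^-,\qquad x=e+\chi(z,B),
\]
with $e,a,a'>0$. Let $\ell$ be the line through $z$, $B$ and $F$. It passes strictly above $q^-$ and $A$, so $[z,B]$ is free. Lemma \ref{lem:ev}(2) and \eqref{eq:serre} give $\chi(B,F)\leq x$, that is,
\begin{equation}\label{eq:up}
tr_B\leq e .
\end{equation}
Put $n=\chi(A,B)$ and $j=\ext^1(F,A)$. Since $\Hom(F,B)=0$, the sequence \eqref{eq:mut} gives $\hom(F,R)\leq j$. Hence
\begin{equation}\label{eq:low}
ne+\chi(z,A)-tr_R=\chi(F,R)\leq j .
\end{equation}
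We will show $j\leq\chi(z,A)$. Then \eqref{eq:up} and \eqref{eq:low} give $er_A=e(nr_B-r_R)\leq0$, a contradiction.

Let $0\to A^{\oplus j}\to W\to F\to0$ be the universal extension. By Lemma \ref{lem:ext} its slopes lie in $(\mu(A),\mu(F)]$. We claim that they are at least $\mu(q)$. Suppose that the last HN quotient $W/N$ has slope less than $\mu(q)$. Let $\ell'$ be the line through $M$, $A$ and $q$. It crosses $\ell$ at some slope $b\in(\mu(M),\mu(A))$, and $\ell'=\ell+\kappa c_b$ with $\kappa>0$. Let $K$ be the step of the HN filtration of $N\cap A^{\oplus j}$ formed by the slopes $\geq b$. By assumption,
\[
\ell'(W/N)\leq0,\qquad\ell'(K)\leq0 .
\]
As $[M,A]$ is free, equality in the second inequality forces $c_A(K)=0$.

The sheaf $G=N/K$ is torsion-free with slopes in $(\mu(A),\mu(F)]$. It maps to $F$ with a kernel whose slopes are less than $b$. Hence $c_b(G)\leq c_b(F)$, with equality only if $G\to F$ is an isomorphism in codimension one. For the same reason, the HN step of $G$ formed by the slopes $>\mu(B)$ has $c_B\leq c_B(F)$. Its factors lie on or below $\ell$ by $B$-minimality. The other factors of $G$ lie on or below $[A,B]$, hence on or below $\ell$. Therefore
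\[
\ell'(G)\leq\kappa c_b(G)\leq\kappa c_b(F)=\ell'(W).
\]
Since $\ell'(W)=\ell'(K)+\ell'(G)+\ell'(W/N)$, all these inequalities are equalities. Then $c_A(K)=0$ and $c_A(G)=c_A(F)=c_A(W)$. So $c_A(W/N)=0$, which is impossible. This proves the claim.

Let $\ell''$ be the line through $q$ and $B$. Every stable sheaf with slope in $[\mu(q),\mu(R)]$ lies on or below it, so $\ell''(W)\leq0$. Now
\[
W\equiv xB+R_Az+(j-\chi(z,A))A,\qquad R_Az\equiv aq+a'r_BB,
\]
and $\ell''(A)>0$. Thus $j\leq\chi(z,A)$.
\end{proof}

We also need an observation. Let $v$ be a point on the graph of some $f_\cA$. Then
\begin{equation}\label{eq:far}
[\OO(-k),v]\text{ is free for }k\gg0 .
\end{equation}
Indeed, the gradient of this segment tends to $-\infty$. So for large $k$ it lies strictly above $f_\cA$ on $[\mu(v)-1,\mu(v))$, and strictly above the parabola $\xi=\frac12\mu^2$ on $(-k,\mu(v)-1]$.

\begin{proposition}\label{prop:far}
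For every exceptional pair $(A,B)$ and all $k\gg0$, the function $\Phi$ is bounded by $[A,q^+(\OO(-k),A),B]$. For $(A,B)=(\OO,\OO(1))$ this holds for all $k\geq1$.
\end{proposition}
\begin{proof}
First let $(A,B)=(\OO,\OO(1))$. The class $q_k=q^+(\OO(-k),\OO)$ has
\[
(r,c,d)=\big(\tfrac56(k^3+5k)-2,\ k,\ -\tfrac12k^2\big).
\]
The case $k=1$ follows from Proposition \ref{prop:base}. Assume the statement for $k$. The chain $\OO(-k),\dots,\OO(-1),q^-$, where $p(q^-)=(-\frac13,-\frac16)$, is convex and bounds $\Phi$. So $\Phi$ is bounded by $[\OO(-k),q^-,\OO]$. Also $\mu(q_{k+1})<\frac14$. Lemma \ref{lem:move} with $M=\OO(-k)$, followed by a twist, shows that $\Phi$ is bounded by $[\OO,q_{k+1},Q]$. It is also bounded by $[Q,\OO(1)]$. If $\ell$ is the line through $Q$ and $\OO(1)$, then $18\,\ell(q_j)=5j^3-9j^2+10j-12>0$ for $j\geq2$. Thus $Q$ lies below $[q_{k+1},\OO(1)]$, and the statement holds for $k+1$.

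Now let $A,B,C$ be consecutive members of a helix, and assume the statement for $(A,B)$. For a fixed bundle $E$, the number $\chi(E(k))$ grows like $k^3$. So $q^+(\OO(-k),E)$ has positive rank for large $k$, and its point tends to $p(E)$. With \eqref{eq:far} and Theorem \ref{thm:main}, this shows that Lemma \ref{lem:move} applies to $M=\OO(-k)$ for $k\gg0$. Hence $\Phi$ is bounded by $[B,q',R,C]$. The chain $B,R,C$ is strictly convex and $q'$ tends to $B$, so $R$ lies below $[q',C]$ for large $k$. This is the statement for $(B,C)$.

The statement is invariant under twisting. So it holds for all consecutive pairs of a helix once it holds for one of them. A helix shares a consecutive pair with each of its mutations, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
For $k\gg0$ we have $H^{>0}(E(k))=0$ and $\rho(\OO(-k),E)>0$, and $[\OO(-k),E]$ is free by \eqref{eq:far}. If $E=\OO$, these hold for all $k\geq1$. So the first statement follows from Proposition \ref{prop:far} and Lemma \ref{lem:kron}.

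Put $\kappa=k+\mu(E)$. Then $n=\chi(E(k))=\frac56r\kappa^3+O(\kappa)$, and the line through $\OO(-k)$ and $E$ has gradient $\nu_k=-\frac12\kappa+O(1)$. The class $q^+(\OO(-k),E)$ has slope $\mu(E)+t_k$, where
\[
t_k=\frac{\kappa}{nr-r^2-1}=\frac6{5r^2\kappa^2}\big(1+O(\kappa^{-2})\big).
\]
For $t_{k+1}<t\leq t_k$ we therefore have $\kappa=\frac1r\sqrt{6/(5t)}+O(1)$, and Proposition \ref{prop:far} gives
\[
\Phi(\mu(E)+t)-\xi(E)\leq\nu_kt=-\frac1r\sqrt{\frac{3t}{10}}+O(t).
\]
Equality holds at $t=t_k$. This proves \eqref{eq:cusp} for $t\to0^+$. For $t\to0^-$, apply it to $E^\vee$.

The set of real numbers near which $\Phi$ is not linear is closed, and by \eqref{eq:cusp} it contains every exceptional slope. Each interval $I_i$ contains the disjoint intervals $[\mu(A_i),\mu(R_{A_i}A_{i-1})]$ and $[\mu(L_{A_{i+1}}A_{i+2}),\mu(A_{i+1})]$, which again come from exceptional pairs. Iterating gives a binary tree of closed intervals. The intersection along each infinite branch meets our closed set, so that set is uncountable.
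\end{proof}

\begin{remark}\label{rem:open}
We have not found $\Phi$ at every slope. For instance, we do not know $\Phi(\frac25)$, nor whether $\Phi$ is the same for all smooth quintics. All the lines on which we have computed $\Phi$ pass through two stable bundles obtained from line bundles by spherical twists. It is natural to ask whether the lines through such pairs of bundles give the graph of $\Phi$ over a dense open set of slopes.
\end{remark}

\end{document}
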